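# A local-global principle for dynamical degrees of projective K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayer-Fluckiger and Takada determined which polynomials are characteristic polynomials of isometries of the K3 lattice. To come from a projective K3 surface, an isometry must also preserve the ample cone. We prove that this can always be arranged, keeping the spectral radius $\lambda$ and the transcendental lattice, once that lattice has determinant at least $c(\varepsilon)\lambda^\varepsilon$. We deduce that $H^{2+o(1)}$ Salem numbers $\lambda\le H$ of degree at most 20 are not dynamical degrees of any K3 surface automorphism. For projective surfaces, we find the exact exponent of the exceptional set in degree 18 and an asymptotic formula in degree 20.

## 1. Introduction

The dynamical degree of an automorphism of a complex K3 surface is its spectral radius on $H^2$. It is $1$ or a Salem number of degree at most $22$ [Mc02]. (We allow Salem numbers of degree $2$.) McMullen asked the following.

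**Question 1.1.** Which Salem numbers are dynamical degrees of automorphisms of K3 surfaces, and which occur on projective K3 surfaces?

We call these numbers *realizable* and *projectively realizable* respectively.

### 1.1. Earlier results

Let $\lambda$ be a Salem number with minimal polynomial $S$ of degree $d$. For a polynomial $F$ of even degree, consider the condition of Gross and McMullen [GM02]:
$$|F(1)|,\quad |F(-1)|\quad\text{and}\quad(-1)^{(\deg F)/2}F(1)F(-1)\quad\text{are squares.}\tag{Square}$$

For nonprojective surfaces, Question 1.1 reduces to the local-global theory of even unimodular lattices. In degree $22$, realizability is equivalent to (Square) for $S$ [BT20]. In degrees $4,6,8,12,14,16,20$ every Salem number occurs [Ba22, Ta23]. Takada [Ta24] gave a criterion in degrees $10$ and $18$. Bayer-Fluckiger found a Salem number of degree $18$ that is not realizable at all [Ba22, §26].

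The projective case is left open in [Ta24, Remark 6.8]. Here the isometry must preserve a Weyl chamber, which is not a local condition. It can be tested by computer, one isometry at a time [Mc16, BG18]. The closest general result is due to Brandhorst [Br20]: an isometry of a hyperbolic lattice with characteristic polynomial $S$ preserves a chamber if the determinant exceeds $4|\operatorname{disc}S|$. This bound is typically of size $\lambda^{2d-2}$. He deduced that some power of each Salem number of degree at most $20$ is projectively realizable.

### 1.2. Main results

Write $\Lambda_{r,s}$ for the even unimodular lattice of indefinite signature $(r,s)$, and $\det$ for the absolute value of the determinant. An isometry $f$ of $\Lambda_{3,19}$ is of *projective type* if it has a real eigenvalue $\lambda>1$ and, for some cyclotomic polynomial $\Phi_m$, the lattice $T=\ker\Phi_m(f)$ is nondegenerate of signature $(2,*)$. Every automorphism of a projective K3 surface with dynamical degree $\lambda>1$ induces such an isometry. Our main theorem is a converse.

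**Theorem 1.2.** *For every $\varepsilon>0$ there is a constant $c(\varepsilon)$ with the following property. Let $f$ be an isometry of $\Lambda_{3,19}$ of projective type with spectral radius $\lambda$. If*
$$\det T\ge c(\varepsilon)\lambda^\varepsilon,$$
*then some projective K3 surface with transcendental lattice $T$ has an automorphism of dynamical degree $\lambda$.*

There is no hypothesis on the degree, on the order $\mathbb Z[\lambda]$, or on the local structure of the lattice. Some lower bound on $\det T$ is necessary (Remark 6.2).

For comparison with the next two theorems, the number of Salem numbers $\lambda\le H$ of degree $d$ has order $H^{d/2}$ [GG20].

**Theorem 1.3.** *Let $R(H)$ be the number of Salem numbers $\lambda\le H$ of degree at most $20$ that are not realizable. Then, for large $H$,*
$$H^2\ll R(H)\ll_\varepsilon H^{2+\varepsilon}.$$
*All but finitely many of these numbers have degree $18$.*

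**Theorem 1.4.** *For every $\varepsilon>0$ there is $c'(\varepsilon)$ such that the following hold.*

1. *Let $d\le18$. If $d=6$ or $14$, assume that $S$ fails (Square). If $\max(|S(1)|,|S(-1)|)\ge c'(\varepsilon)\lambda^\varepsilon$, then $\lambda$ is projectively realizable.*
2. *The number of Salem numbers $\lambda\le H$ of degree $18$ that are not projectively realizable is $\gg H^7/(\log H)^4$ and $\ll_\varepsilon H^{7+\varepsilon}$.*
3. *Let $d=20$ and $\sigma=\pm1$. If $|S(-\sigma)|$ is a square and the squarefree part of $|S(\sigma)|$ is at least $c'(\varepsilon)\lambda^\varepsilon$, then $\lambda$ is projectively realizable.*
4. *The number of projectively realizable Salem numbers $\lambda\le H$ of degree $20$ is asymptotic to $\frac2{19}\mathcal I H^{19/2}$, where*
$$\mathcal I=\int_{-2<t_1<\dots<t_9<2}\ \prod_{i<j}(t_j-t_i)\prod_i(2+t_i)^{-1/2}\,dt.$$

Part 1 also shows that for $d\le18$, $d\ne6,14$, *all* sufficiently large powers $\lambda^j$ are projectively realizable. Indeed, Baker's theorem gives $\prod|\delta^j-1|\gg\lambda^jj^{-O(1)}$, where $\delta$ runs over the roots of $S$.

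We do not decide every Salem number, since we have no criterion when all available lattices $T$ have small determinant. The constant $c(\varepsilon)$ is ineffective, because we use the Brauer–Siegel theorem.

To prove Theorem 1.2, we twist the lattice by a random element of an adelic torus and bound the mean number of McMullen's obstructing roots. The averaging follows Siegel's mean value method. The difficulty is that the lattice need not be a module over the maximal order, and may be glued arbitrarily to a definite lattice.

In §2 we state the underlying theorem on hyperbolic lattices. It is proved in §§3 and 4. Isometries with large $\det T$ are constructed in §5, and Theorems 1.2–1.4 are proved in §6.

## 2. Isometries of hyperbolic lattices

### 2.1. Crossing roots and twists

Let $P$ be an even lattice of signature $(1,\rho-1)$, and $f$ an isometry with a real eigenvalue $\lambda>1$. Let $S$ be the minimal polynomial of $\lambda$, of degree $d=2n$. Then
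$$P\otimes\mathbb Q=K\oplus W,$$
where $K=\ker S(f)$ and $W$ is negative definite. We write $\mathrm{pr}_K,\mathrm{pr}_W$ for the projections and put $|w|^2=-(w,w)$ on $W$.

Identify $K$ with the field $\mathbb Q(\lambda)$, so that $f$ acts as $\lambda$. Let $x\mapsto\bar x$ be the involution sending $\lambda$ to $\lambda^{-1}$, and $k$ its fixed field, which is totally real. We call $x$ *imaginary* if $\bar x=-x$. For some $\alpha\in k^\times$ we have
$$(x,x')=-\operatorname{Tr}_{k/\mathbb Q}\langle x,x'\rangle,\qquad\langle x,x'\rangle=\alpha(x\bar x'+\bar xx').$$
Put $q(x)=\alpha x\bar x$ and
$$\Delta=[P^\vee\cap K:P\cap K],\qquad B=\{y\in k:\text{all conjugates of $y$ lie in }(0,1]\}.$$

A *crossing root* is a vector $(x,w)\in P$ of square $-2$ with $q(x)$ totally positive. It satisfies $2\operatorname{Tr}q(x)+|w|^2=2$, so $q(x)\in B$ and $|w|\le2$. The next lemma is a form of McMullen's criterion [Mc16].

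**Lemma 2.1.** *If $P$ has no crossing root, then $sf$ preserves a chamber of the positive cone, for some $s$ in the Weyl group of $P\cap W$. The spectral radius of $sf$ is $\lambda$.*

*Proof.* The *axis* is the intersection of the positive cone with the plane spanned by the eigenvectors for $\lambda^{\pm1}$. Let $r=(x,w)$ be a root with $x\ne0$. Then $q(x)$ is positive at the $n-1$ places of $k$ that become complex in $K$, so it is negative at the remaining place. Thus the projection of $r$ to the plane has positive square, and $r$ has constant sign on the axis.

Take $a$ on the axis and a small generic $b\in W\otimes\mathbb R$. The chamber containing $a+b$ is then determined by the Weyl chamber of $P\cap W$ containing $b$. Choose $s$ so that $sf(b)$ lies in the same Weyl chamber as $b$. Since $s$ is trivial on $K$, both assertions follow. ∎

Let $G=\{t:t\bar t=1\}$ be the norm one torus of $K/k$, viewed over $\mathbb Q$. Let $G(\mathbb A_f)$ act by multiplication on $K\otimes\mathbb A_f$ and trivially on $W\otimes\mathbb A_f$. The *twist* of $P$ by $t\in G(\mathbb A_f)$ is
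$$P_t=(P\otimes\mathbb Q)\cap t(P\otimes\widehat{\mathbb Z}).$$
It is an $f$-stable even lattice in the genus of $P$.

**Theorem 2.2.** *For all $\rho$ and $\varepsilon>0$ there is $c(\rho,\varepsilon)$ such that, if $\Delta\ge c(\rho,\varepsilon)\lambda^\varepsilon$, then some twist of $P$ has no crossing root.*

Until the end of §4, implied constants depend only on $\rho$ and $\varepsilon$, and exponents $O(1)$ only on $\rho$. The arbitrarily small number $\varepsilon$ may change from line to line. We write $\mathfrak d$ and $D$ for the different and the discriminant of $k$, $\mathfrak e$ for the discriminant of $K/k$, and $|\mathfrak n|$ for the absolute norm of an ideal. Note that $D^2|\mathfrak e|\le|\operatorname{disc}S|\le\lambda^{O(1)}$.

### 2.2. Three counting lemmas

The first lemma is a weak form of the arithmetic Clifford theorem, cf. [Gr01].

**Lemma 2.3.** *Let $\mathfrak n$ be a nonzero ideal of $\mathcal O_k$.*

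1. *Each coset of $\mathfrak n\mathfrak d^{-1}$ has $\ll1+\sqrt D\,|\mathfrak n|^{-1/(n+1)}$ points in $B$.*
2. *The ideal $\mathfrak n^{-1}$ has a $\mathbb Z$-basis all of whose conjugates are $\ll D|\mathfrak n|^{-1/n}$.*

*Proof.* The successive minima $\omega_i$ of $\mathcal O_k$ satisfy $\omega_i\gg1$ and $\prod\omega_i\asymp\sqrt D$. The minima $\mu_i$ of any fractional ideal satisfy $\mu_n\ll\mu_1\omega_n$, as one sees by multiplying a shortest vector by elements of $\mathcal O_k$. With Minkowski's theorem this gives 2.

For $\mathfrak n\mathfrak d^{-1}$ we have $\prod\mu_i\asymp|\mathfrak n|/\sqrt D$. We also have $\mu_i\gg1/\omega_{n+1-i}$, since this ideal lies in the dual of $\mathcal O_k$. The count in 1 is $\ll Z:=\prod\max(1,\mu_i^{-1})$, and we may assume $\mu_1<1$. Put $a=\max(1,\mu_n)$. Then $Z\ll a^n\sqrt D/|\mathfrak n|$. Moreover $Z\ll\sqrt D$ and $Z\ll\sqrt D/(\mu_1\omega_n)$, so $Z\ll\sqrt D/a$. Eliminating $a$ gives 1. ∎

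**Lemma 2.4.** *Let $F$ be a polynomial of degree at most $2n$ in $n$ variables, with coefficients in a $\mathbb Q$-vector space, and let $L$ be a subgroup of that space. Suppose that $F(b)\in L$ on a subset of $\mathbb Z^n$ of density at least $\delta$. Then $\kappa F$ has coefficients in $L$ for some positive integer $\kappa\ll\delta^{-O(1)}$.*

*Proof.* Some cube of side $\ell=\lceil4n/\delta\rceil$ contains more than $2n\ell^{n-1}$ points of the subset. After an integral translation it has a corner at $0$. No nonzero rational polynomial of degree at most $2n$ vanishes on so many points of the cube. Hence the matrix of values of monomials at these points has a nonzero maximal minor, of size $\ell^{O(1)}$. Apply Cramer's rule. ∎

The last lemma goes back to Vinogradov, cf. [GT12, §3]. We write $\|\cdot\|$ for the distance to $\mathbb Z$.

**Lemma 2.5.** *Let $\tau\le\delta/24$. If $\|u\beta\|\le\tau$ for at least $\delta N$ integers $u\in[1,N]$, then $\|\kappa\beta\|\le2\tau/(\delta N)$ for some positive integer $\kappa\le2/\delta$.*

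*Proof.* Write $\beta=a/\kappa+\theta$ with $\gcd(a,\kappa)=1$, $\kappa\le2N$ and $|\theta|\le1/(2N\kappa)$. At most $4\tau\kappa(N/\kappa+1)\le\delta N/2$ of the given $u$ are not multiples of $\kappa$. Hence $\kappa\le2/\delta$, and one of the given $u$ equals $\kappa u'$ with $u'\ge\delta N/2$. For this $u$ we have $|u\theta|=\|u\beta\|\le\tau$. ∎

## 3. The mean number of crossing roots

### 3.1. Averaging

Put $L=P\cap K$ and $I=\mathcal O_K\,\mathrm{pr}_K(P)$. The characteristic polynomial $C$ of $f$ on $W$ is a product of cyclotomic polynomials, so $\nu=|\operatorname{disc}(S)\operatorname{Res}(S,C)|\le\lambda^{O(1)}$. Since $\operatorname{disc}(S)\mathcal O_K\subset\mathbb Z[\lambda]$ and $C(f)P\subset L$, we have $\nu I\subset L\subset I$.

For a fractional ideal $J$ of $K$, put $\mathfrak y(J)=\alpha N_{K/k}(J)$. Then $q(J)\subset\mathfrak y(J)$ and
$$\det J=|\mathfrak y(J)\mathfrak d|^2|\mathfrak e|.\tag{3.1}$$
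A crossing root of any twist has $q(x)\in B\cap\mathfrak y(I)$. If $|\mathfrak y(I)|>1$, this set is empty and there is nothing to prove. Otherwise (3.1) shows that $\det L$ and $|\mathfrak y(I)|^{-1}$ are at most $\lambda^{O(1)}$.

Let $\Sigma$ be the set of primes dividing $2\nu\det L$. Then $a^{\#\Sigma}\ll\lambda^\varepsilon$ for each constant $a$. A subscript $\Sigma$ denotes the tensor product with $\prod_{p\in\Sigma}\mathbb Z_p$. For $p\notin\Sigma$, the lattice $L_p=I_p$ is a unimodular orthogonal summand of $P_p$.

Let $G_0$ be the maximal compact subgroup of $G(\mathbb A_f)$, with volume $1$. Let $t_1,\dots,t_h$ represent $G(\mathbb A_f)/G(\mathbb Q)G_0$. Choose $t=t_iu$ with $i$ and $u\in G_0$ uniformly random. Let $E$ be the expected number of crossing roots of $P_t$ satisfying
$$1\le|x/\bar x|<\lambda^2\tag{3.2}$$
in the real embedding $K\subset\mathbb R$. Every $f$-orbit of crossing roots meets (3.2). So it suffices to show that $E<1$.

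Let $\mathcal J$ be the set of fractional ideals $J\subset I$ that agree with $I$ outside $\Sigma$ and satisfy $|\mathfrak y(J)|\le1$. The ideals $JI^{-1}$ are supported on $\Sigma$ and have norm at most $\lambda^{O(1)}$. Rankin's bound therefore gives $\#\mathcal J\ll\lambda^\varepsilon$.

For $J\in\mathcal J$ and $y\in k^\times$, let $F_{J,y}$ be the set of generators $x$ of $J_\Sigma$ with $q(x)=y$. If nonempty, it is a single orbit of the norm one units of $\mathcal O_{K,\Sigma}$, and we give it the invariant probability measure.

**Lemma 3.1.** *With $w$ running over the vectors of $\mathrm{pr}_W(P\cap(J\oplus W))$ of length at most $2$, we have*
$$E\ll\frac{\lambda^\varepsilon}{\sqrt{D|\mathfrak e|}}\sum_{J\in\mathcal J}\ \sum_{y\in B\cap\mathfrak y(J)}\ \sum_w\operatorname{Prob}\{x\in F_{J,y}:(x,w)\in P_\Sigma\}.$$

*Proof.* The group $G(\mathbb Q)\cap G_0$ is generated by $-1$ and a unit $\eta>1$, and $\lambda=\eta^j$ for some $j$. For each $y\in B\cap q(K)$ choose $x_y$ with $q(x_y)=y$. The other solutions are $sx_y$ with $s\in G(\mathbb Q)$, and each class of $s$ modulo $G(\mathbb Q)\cap G_0$ gives $2j$ solutions of (3.2). As $i$ and this class vary, the cosets $t_i^{-1}sG_0$ partition $G(\mathbb A_f)$. Hence
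$$E\le\frac{2j}h\sum_{y\in B\cap q(K)}\ \sum_{|w|\le2}\operatorname{vol}\{t\in G(\mathbb A_f):(tx_y,w)\in P\otimes\widehat{\mathbb Z}\}.$$

The volume is a product of local factors. The factors outside $\Sigma$ count subideals of $I$ of given relative norm. Their product is at most the number of divisors of $y\,\mathfrak y(I)^{-1}$, which is $\ll\lambda^\varepsilon$. At $\Sigma$, we sort $tx_y$ by the ideal that it generates. This gives the triple sum in the statement.

It remains to bound $j/h=\log\lambda/(h\log\eta)$. The image of $G(\mathbb A_f)/G(\mathbb Q)G_0$ in the class group of $K$ contains all classes $\mathfrak A\bar{\mathfrak A}^{-1}$. Chevalley's ambiguous class number formula then gives $h\ge h_K/(2^eh_k)$, where $e$ is the number of ramified places of $K/k$. Here $2^e\ll\lambda^\varepsilon$. Since $\eta$ and $\mathcal O_k^\times$ generate a subgroup of finite index in $\mathcal O_K^\times$, the regulators satisfy $R_K\ll R_k\log\eta$.

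By the Brauer–Siegel theorem, in fixed degree the product of class number and regulator is $|\mathrm{disc}|^{1/2+o(1)}$. Thus
$$j/h\ll\lambda^\varepsilon\frac{h_kR_k}{h_KR_K}\ll\lambda^\varepsilon(D|\mathfrak e|)^{-1/2}.\qquad∎$$

### 3.2. An auxiliary lattice

Fix $J\in\mathcal J$ with a nonzero contribution, and write $F_y=F_{J,y}$. Until the end of §4.2, we write $P$ for $P\cap(J\oplus W)$ and $L$ for its intersection with $K$. Nothing changes outside $\Sigma$, and we have
$$\Delta\le[\mathrm{pr}_K(P)^\vee:L].\tag{3.3}$$
Moreover $\mathrm{pr}_K(P)_\Sigma$ contains a generator of $J_\Sigma$. The isometry $f$ will not be needed in these estimates.

Write $\mathfrak y(J)\mathfrak d=\mathfrak n\mathfrak a^{-1}$ with coprime integral ideals $\mathfrak n,\mathfrak a$. Both are supported on $\Sigma$, and $|\mathfrak y(J)|\le1$ means that
$$|\mathfrak n|\le D|\mathfrak a|.\tag{3.4}$$
Define
$$Y=\mathcal O_k\,\mathrm{pr}_K(P)\subset J,\qquad M=Y\cap2Y^\vee,\qquad P_1=P+M.$$
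The lattice $P_1$ is even, and $2\mathfrak aY\subset M$. Outside $\Sigma$, the lattices $Y,M,L,J$ coincide.

For $x\in Y$ and $m\in M$ we have $q(x+m)-q(x)\in\mathfrak d^{-1}\cap\mathfrak y(J)=\mathfrak n\mathfrak d^{-1}$. So each class $g=(x_g,w_g)+M$ in $P_1/M$ determines a coset
$$q(g)=q(x_g)+\mathfrak n\mathfrak d^{-1}.$$
Put $\Omega=\{g\in P_1/M:|w_g|\le2\}$.

**Lemma 3.2.** *Let $P'$ be a lattice with $M\subset P'\subset P_1$, possibly of smaller rank than $P_1$.*

1. *There is a positive integer $e\le\det P'/|\mathfrak n|^2$, dividing $\det P'$, with $e\,\mathrm{pr}_K(P_1)\subset\mathrm{pr}_K(P')$.*
2. *If $P'/M$ is generated by a subset $\Omega'$ of $\Omega$, then $\#\Omega'\ll(\det M/\det P')^{1/2}$.*

*In particular, $\#\Omega\ll(\det M)^{1/2}/|\mathfrak n|$.*

*Proof.* Write $P'\otimes\mathbb Q=K\oplus W'$. The orthogonal projection $P''$ of $P_1$ to this space contains $P'$ and lies in $P'^\vee\cap(J\oplus W')$. Since $J^\vee\subset P'^\vee$, this intersection has index at least $[J^\vee+J:J]\ge|\mathfrak n|^2$ in $P'^\vee$. So $e=[P'':P']$ satisfies 1.

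For 2, the lattice $\mathrm{pr}_W(P')$ is generated by vectors of length at most $2$. It therefore has $\ll(\det\mathrm{pr}_W(P'))^{-1/2}$ such vectors, and each has $[P'\cap K:M]$ preimages in $P'/M$. Now use $\det P'=\det(P'\cap K)\det\mathrm{pr}_W(P')$. ∎

**Lemma 3.3.** *For every $g\in P_1/M$ and every $y$,*
$$\operatorname{Prob}\{x\in F_y:x\in x_g+M_\Sigma\}\ll\lambda^\varepsilon|\mathfrak n|\,(|\mathfrak e|/\det M)^{1/2}.$$

*Proof.* Let $J^\times$ be the set of generators of $J_\Sigma$, and put $X=J^\times\cap(x_g+M_\Sigma)$. The map $q$ sends Haar measure on $J^\times$ to the invariant measure on a coset of the group of norms of units. The conditional measures are those on the sets $F_y$.

The set $X$ is stable under the units $a\in\mathcal O_{k,\Sigma}^\times$ with $a\equiv1\bmod2\mathfrak a$. Hence the probability is unchanged when $y$ is multiplied by $a^2$. These squares have index $\ll\lambda^\varepsilon|\mathfrak a|$ in $\mathcal O_{k,\Sigma}^\times$. So the probability is
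$$\ll\lambda^\varepsilon|\mathfrak a|\frac{\operatorname{vol}X}{\operatorname{vol}J^\times}\ll\lambda^\varepsilon|\mathfrak a|\Big(\frac{\det J}{\det M}\Big)^{1/2}.$$
Now apply (3.1). ∎

Let $p(g,y)\in[0,1]$ be the probability that $(x,w_g)\in P_\Sigma$, conditional on $x\in F_y\cap(x_g+M_\Sigma)$. It is taken to be $0$ if this set is empty. Lemmas 3.1 and 3.3 give
$$E\ll\lambda^\varepsilon\max_JE_J,\qquad E_J:=\frac{|\mathfrak n|}{\sqrt{D\det M}}\sum_{g\in\Omega}\ \sum_{y\in B\cap q(g)}p(g,y).\tag{3.5}$$

Lemmas 2.3 and 3.2 already show that $E_J\ll1$. It remains to gain a power of $\Delta$.

## 4. Two estimates

### 4.1. The case of a small numerator

**Proposition 4.1.** *We have $E_J\ll\lambda^\varepsilon|\mathfrak n|\Delta^{-c_1}$ for some $c_1=c_1(\rho)>0$.*

*Proof.* Let $\mathfrak t$ be the set of imaginary $b\in K$ with $bY\subset2M$. It is an $\mathcal O_k$-lattice of rank one contained in $2\mathcal O_K$. Fix $0<\delta<1$.

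*Step 1. If $p(g,y)>\delta$, then there are $x\in x_g+M_\Sigma$ and a positive integer $\kappa\ll(\lambda^\varepsilon/\delta)^{O(1)}$ such that*
$$\kappa\mathfrak tx\subset L_\Sigma,\qquad\kappa\mathfrak t^2J\subset L.\tag{4.1}$$

Consider the $b\in\mathfrak t_\Sigma$ for which $1-b^2$ is a unit. At each prime of $k$ this condition has probability at least $1/3$, so these $b$ have measure $\gg\lambda^{-\varepsilon}$. For them, $t_b=(1+b)/(1-b)$ is a unit of norm one, and
$$t_b-1=2(b+b^2)/(1-b^2)$$
maps $Y_\Sigma$ into $M_\Sigma$. Thus $t_b$ preserves $F_y\cap(x_g+M_\Sigma)$ and its measure.

By Fubini's theorem, some $x$ in this set satisfies $(t_bx,w_g)\in P_\Sigma$ for a set of $b$ of measure $\gg\delta\lambda^{-\varepsilon}$. For these $b$, the vectors $(t_b-1)x$ lie in a single coset $a+L_\Sigma$. The expression
$$N_{k/\mathbb Q}(1-b^2)\big((t_b-1)x-a\big)=-a+2bx+\big(2b^2x+\operatorname{Tr}_{k/\mathbb Q}(b^2)a\big)+\cdots$$
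is a polynomial of degree at most $2n$ in $b$. It takes values in $L_\Sigma$ on a periodic subset of $\mathfrak t\cong\mathbb Z^n$ of density $\gg\delta\lambda^{-\varepsilon}$. Apply Lemma 2.4 and polarize the quadratic term. We get $\kappa$ of the required size with $\kappa\mathfrak tx+\kappa\mathfrak t^2x\subset L_\Sigma$.

Every element of $J_\Sigma$ is $ux$ with $u\in\mathcal O_{K,\Sigma}$. For $b_1,b_2\in\mathfrak t$,
$$2b_1b_2ux=(u+\bar u)b_1b_2x+\big((u-\bar u)b_2\big)b_1x,$$
and both $u+\bar u$ and $(u-\bar u)b_2$ lie in $\mathcal O_{k,\Sigma}$. Doubling $\kappa$ gives (4.1) at $\Sigma$. Outside $\Sigma$ the second inclusion is automatic.

*Step 2. For fixed $\kappa$, the set $\Omega_\kappa$ of those $g\in\Omega$ for which some $x\in x_g+M_\Sigma$ satisfies (4.1) has*
$$\#\Omega_\kappa\ll\kappa\,\Delta^{-1/(14d)}(\det M)^{1/2}.$$

We may assume that $\Omega_\kappa$ is nonempty. Let $P'/M$ be the group that it generates, and put $e=\det P'$. Since $Y^\vee\subset P'^\vee$, we have $eY^\vee\subset P'\cap K\subset Y$. Hence $2eY^\vee\subset M$.

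For imaginary $\iota\ne0$, the form $\langle x,\iota x'\rangle$ is alternating. The dual of a rank two $\mathcal O_k$-lattice under such a form is an ideal multiple of that lattice. So $Y^\vee=\mathfrak bY$ for an $\mathcal O_k$-module $\mathfrak b$ of imaginary elements. Then $4e\mathfrak b\subset\mathfrak t$, and therefore
$$2eM\subset4eY^\vee\subset\mathfrak tY.\tag{4.2}$$

By (4.1) and (4.2), $2e\kappa\mathfrak tM\subset L$. Using (4.1) again, $2e\kappa\mathfrak tx_g\subset L$ for all $g\in\Omega_\kappa$. Hence $2e\kappa\mathfrak t\,\mathrm{pr}_K(P')\subset L$. Lemma 3.2 gives $2e^2\kappa\mathfrak t\,\mathrm{pr}_K(P)\subset L$. Since $\mathfrak t$ is an $\mathcal O_k$-module, this means that $2e^2\kappa\mathfrak tY\subset L$. By (4.2),
$$\kappa_1M\subset L,\qquad\kappa_1:=4e^3\kappa.$$

Now let $z\in\mathrm{pr}_K(P)^\vee$. Then $\kappa_1z$ pairs integrally with both $P$ and $M$, so it lies in $P'^\vee$. Therefore $e\kappa_1z\in P'\cap K\subset L+M$, and $e\kappa_1^2z\in L$. By (3.3),
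$$\Delta\le(16e^7\kappa^2)^d.$$
Step 2 follows from this lower bound on $e$ and Lemma 3.2.

*Step 3.* Each coset $q(g)$ has $\ll\sqrt D$ points in $B$, by Lemma 2.3. The terms with $p(g,y)\le\delta$ therefore contribute $\ll\delta$ to $E_J$. By Steps 1 and 2, the other terms contribute
$$\ll|\mathfrak n|(\lambda^\varepsilon/\delta)^{O(1)}\Delta^{-1/(14d)}.$$
Take $\delta$ to be a sufficiently small negative power of $\Delta$. (If $\Delta=1$, use $E_J\ll1$.) ∎

### 4.2. The case of a large numerator

**Proposition 4.2.** *We have $E_J\ll|\mathfrak n|^{-c_2}$ for some $c_2=c_2(\rho)>0$.*

*Proof.* Let $\Omega^*$ be the set of $g\in\Omega$ for which $q(g)$ meets $B$. Put
$$\theta=|\mathfrak n|\,\#\Omega^*/(\det M)^{1/2}.$$
We may assume $\theta>0$. Lemmas 3.2 and 2.3 give $\theta\ll1$ and
$$E_J\ll\theta D^{-1/2}+|\mathfrak n|^{-1/(n+1)}.$$
Put $Q=\max(2,D/\theta)$. Since $\theta D^{-1/2}\ll Q^{-1/2}$, it suffices to prove that $|\mathfrak n|\ll Q^{O(1)}$. Suppose instead that $|\mathfrak n|>Q^A$, where $A$ is a large constant. The exponents $O(1)$ below do not depend on $A$.

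*Step 1. A box.* Let $w_1,\dots,w_s$ be a reduced basis of the lattice generated by the vectors of length at most $2$ in $\mathrm{pr}_W(P_1)$. Lift them to $r_1,\dots,r_s\in P_1$, and let $r_{s+1},\dots,r_{s+d}$ be a basis of $P_1\cap K$. Write $x_i=\mathrm{pr}_K(r_i)$.

Choose integers $N_i\asymp1/|w_i|$ for $i\le s$, and $N_i=N_\infty$ arbitrarily large for $i>s$, so that the box
$$\Big\{\sum u_ir_i:|u_i|\le N_i\Big\}$$
covers $\Omega$. Its image in $P_1/M$ has
$$Z\asymp[P_1\cap K:M]\prod_{i\le s}N_i$$
elements. By Lemma 3.2, $\#\Omega^*\le Z\ll(\det M)^{1/2}/|\mathfrak n|$. So a proportion $\gg\theta$ of the box maps into $\Omega^*$.

Call $i$ *long* if $N_i\ge Q^{A_1}$, where $A_1$ is a sufficiently large constant depending only on $\rho$. Let $P'$ be spanned by the long $r_i$, and write $P'\otimes\mathbb Q=K\oplus W'$. Then $(\det M/\det P')^{1/2}\gg Q^{-O(1)}Z$, and so
$$\det P'\ll Q^{O(1)}|\mathfrak n|^2.\tag{4.3}$$

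*Step 2. Approximate integrality.* Let $\xi$ belong to the basis of $\mathfrak n^{-1}$ given by Lemma 2.3, and put $\tau=D|\mathfrak n|^{-1/n}$. The quadratic function $\operatorname{Tr}(\xi q(x))$ is well defined modulo $\mathbb Z$ on $P_1/M$. On $\Omega^*$ it is within $O(\tau)$ of an integer.

Let $i,j$ be long. Apply Cauchy–Schwarz twice. For a proportion $\gg\theta^{O(1)}$ of the pairs $(u,v)$ with $|u|\le2N_i$ and $|v|\le2N_j$, there is an $r$ such that
$$r,\quad r+ur_i,\quad r+vr_j,\quad r+ur_i+vr_j$$
all map into $\Omega^*$. Taking the second difference gives $\|uv(\xi x_i,x_j)\|\ll\tau$. Pairs with $uv=0$ are negligible, because $i$ and $j$ are long.

Apply Lemma 2.5 in $v$, select the most frequent multiplier, and apply the lemma again in $u$. This is permitted because $A$ is large. We obtain a positive integer $\kappa\ll Q^{O(1)}$ with
$$\|\kappa(\xi x_i,x_j)\|\ll Q^{O(1)}\tau/(N_iN_j).$$
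After taking a product, the same $\kappa$ works for all long $i,j$ and all $\xi$ in the basis. If $i>s$, then $\kappa(\xi x_i,x_j)$ is an integer, since it is rational and $N_\infty$ is arbitrarily large.

A reduced basis is nearly orthogonal. Hence there is a rational self-adjoint operator $\Xi$ on $W'$, of norm $\ll Q^{O(1)}\tau$, such that
$$(\kappa\xi x,x')+(\Xi w,w')\in\mathbb Z\quad\text{for all }(x,w),(x',w')\in P'.\tag{4.4}$$

*Step 3. The operator $\Xi$ vanishes.* Let $\chi$ be the characteristic polynomial of $\kappa\xi$ on $k$, and $\chi_\Xi$ that of $\Xi$. By (4.4), the operator $\kappa\xi\oplus\Xi$ maps $P'$ into $P'^\vee$. Therefore $(\det P')\chi^2\chi_\Xi$ has integer coefficients.

By Gauss's lemma, the least common denominator of the coefficients is multiplicative on monic polynomials. For $\chi$ it is the norm of the denominator ideal of $\kappa\xi$. The integral ideal $\kappa\xi\mathfrak n$ has norm $\ll Q^{O(1)}$, so the denominator of $\chi$ is $\gg Q^{-O(1)}|\mathfrak n|$. By (4.3), the denominator of $\chi_\Xi$ is $\ll Q^{O(1)}$.

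The nonleading coefficients of $\chi_\Xi$ are $\ll Q^{O(1)}\tau$. For large $A$ they must vanish. Being nilpotent and self-adjoint on a definite space, $\Xi$ is zero.

*Step 4.* Now (4.4) holds with $\Xi=0$ for a basis of $\mathfrak n^{-1}$. So $\kappa\langle x,x'\rangle\in\mathfrak n\mathfrak d^{-1}$ for all $x,x'\in\mathrm{pr}_K(P')$. By Lemma 3.2 and (4.3), there is a positive integer $e\ll Q^{O(1)}$ with
$$2\kappa e^2q(x)\in\mathfrak d^{-1}\quad\text{for all }x\in\mathrm{pr}_K(P).$$
Since $\mathrm{pr}_K(P)_\Sigma$ contains a generator of $J_\Sigma$, the ideal $\mathfrak a$ divides $2\kappa e^2$. Then (3.4) gives $|\mathfrak n|\ll Q^{O(1)}$, a contradiction for large $A$. ∎

*Proof of Theorem 2.2.* By (3.5) and Propositions 4.1 and 4.2,
$$E\ll\lambda^\varepsilon\Delta^{-c},\qquad c=c_1c_2/(1+c_2).$$
As $\varepsilon$ is arbitrary and $c$ does not depend on it, the hypothesis gives $E<1$. ∎

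## 5. Isometries with large transcendental lattice

### 5.1. Existence and gluing

We need three cases of Takada's existence theorem.

**Proposition 5.1.** *Let $S$ be a Salem polynomial of degree $d$, and suppose that $F=S\cdot(X-1)^a(X+1)^b$ has even degree and satisfies (Square). Prescribe the signature $(1,d-1)$ for the $S$-part, and any signatures for the $\pm1$-eigenspaces, so that the total signature $(r,s)$ has $r\equiv s\bmod8$. Then an even unimodular lattice has a semisimple isometry with these data in each of the following cases.*

1. *$a=b\le1$.*
2. *$a,b\ge3$, and $S$ fails (Square).*
3. *$F=S\cdot(X-\sigma)^2$ with $\sigma=\pm1$, the $\sigma$-eigenspace is positive definite, and $|S(\sigma)|$ is not a square.*

*Proof.* By [Ta24, Theorem 3.17], it suffices that the obstruction map vanish. In case 1, the Hasse–Witt invariants of the eigenspaces of rank at most one are zero, so the map vanishes by [Ta24, Proposition 3.14].

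In the other cases, all factors of $F$ are equivalent in the sense of [Ta24, Definition 3.11], and [Ta24, Theorem 3.19] applies. Indeed, in case 2 the prime $2$ links $X-1$ to $X+1$, and $S$ is linked to one of them by [Ta24, Proposition 4.4]. In case 3, that proposition links $S$ to $X-\sigma$ at any prime dividing $S(\sigma)$ to an odd power. ∎

The next lemma uses Eichler–Siegel transformations to introduce glue.

**Lemma 5.2.** *Work over $\mathbb Z$ or $\mathbb Z_p$. Let $\Lambda_0=(E\oplus E^*)\oplus N$ be an orthogonal sum, where $N$ is even unimodular and $E,E^*$ are totally isotropic and dual to each other. Let $f$ be an isometry preserving $E$, $E^*$ and $N$, such that $1$ is not an eigenvalue of $f$ on $\bigwedge^2E$. Then for each $f$-equivariant homomorphism $\varphi:N\to E_{\mathbb Q}/E$ there is an $f$-stable even unimodular lattice $\Lambda\subset(\Lambda_0)_{\mathbb Q}$ with*
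$$\Lambda\cap N_{\mathbb Q}=\ker\varphi.$$

*Proof.* Let $\psi:N_{\mathbb Q}\to E_{\mathbb Q}$ be linear, with adjoint $\psi^*$, and let $A:E^*_{\mathbb Q}\to E_{\mathbb Q}$ be skew. Define an isometry $u(\psi,A)$ by
$$e\mapsto e,\qquad z\mapsto z+\psi z,\qquad e^*\mapsto e^*-\psi^*e^*-\tfrac12\psi\psi^*e^*+Ae^*,$$
for $e\in E$, $z\in N$ and $e^*\in E^*$. These isometries form a group in which $\psi$ is additive and the $u(0,A)$ are central. If $\psi(N)\subset E$, then $u(\psi,A)$ preserves $\Lambda_0$ for a suitable $A$, because $N$ is even.

Take $\psi$ lifting $\varphi$, and put $u=u(\psi,A)$. Then
$$u^{-1}fuf^{-1}=u(f\psi f^{-1}-\psi,\ A_0+fAf^{-1}-A),$$
with $A_0$ independent of $A$. The first argument maps $N$ into $E$, by equivariance. The second can be prescribed freely, by the hypothesis on $\bigwedge^2E$. So we can choose $A$ such that $\Lambda=u\Lambda_0$ is $f$-stable. Finally, $z\in N_{\mathbb Q}$ lies in $\Lambda$ exactly when $z-\psi z\in\Lambda_0$. ∎

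### 5.2. Two constructions

**Proposition 5.3.** *Let $S$ be as in the first two sentences of Theorem 1.4(1), and let $\sigma=\pm1$. There is an isometry of projective type with spectral radius $\lambda$ and $\det T\ge|S(\sigma)|^{1/d}$.*

*Proof.* We first find an isometry of $N=\Lambda_{2,18}$ whose $S$-part has signature $(1,d-1)$, whose other eigenvalues are $\pm1$, and whose $(-\sigma)$-eigenspace is negative definite.

- If $d\equiv0$ or $2\bmod8$, apply Proposition 5.1(1) to $(X^2-1)S$, in signature $(1,d+1)$ or $(2,d)$ respectively. Then add an even unimodular summand on which the isometry is $\sigma$.
- If $d=4,6,12$ or $14$, apply Proposition 5.1(2) to $S\cdot(X-\sigma)^{17-d}(X+\sigma)^3$. Note that (Square) always fails when $4\mid d$, because $S(1)<0<S(-1)$.

Add a hyperbolic plane $E\oplus E^*$ on which the isometry is $\sigma$, and write $E=\mathbb Ze$. Put $L_0=\ker S(f)\subset N$. The group $(f-\sigma)^{-1}L_0/L_0$ has order $|S(\sigma)|$ and at most $d$ generators. So it has an element $v$ of order at least $|S(\sigma)|^{1/d}$.

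Apply Lemma 5.2 to $\varphi(z)=(z,v)e$. The result is of projective type, with $T$ the $\sigma$-eigenspace. The lattice $P=T^\perp$ lies in $\ker\varphi$, so $v\in P^\vee$. Every multiple of $v$ that lies in $P$ lies in $L_0$. Hence $\det T=\det P\ge|S(\sigma)|^{1/d}$. ∎

Following [Ta24], let $\Pi(S,\Phi_m)$ be the set of primes $p$ such that $S$ and $\Phi_m$ have self-reciprocal irreducible factors in $\mathbb Z_p[X]$ whose reductions modulo $p$ have a common factor.

**Proposition 5.4.** *Let $d=10$ or $18$, and suppose that $S$ satisfies (Square). If $m\in\{1,2,3,4,6,12\}$ and $\Pi(S,\Phi_m)=\emptyset$, then there is an isometry of projective type with spectral radius $\lambda$ and $\det T\ge|\operatorname{Res}(S,\Phi_m)|^{1/d}$.*

*Proof.* Every prime $\mathfrak P$ of $K$ dividing $\Phi_m(\lambda)$ satisfies $\mathfrak P\ne\bar{\mathfrak P}$. Otherwise the corresponding $p$-adic factor of $S$ would be self-reciprocal, and so would the irreducible polynomial dividing its reduction. That polynomial divides the reduction of exactly one irreducible $p$-adic factor of $\Phi_m$ [Ta24, Lemma 4.8]. This factor would then be self-reciprocal, giving $p\in\Pi(S,\Phi_m)$.

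By Proposition 5.1(1), $N=\Lambda_{1,d-1}$ has an isometry with characteristic polynomial $S$. The lattice $T_0=\Lambda_{2,2}$ has an isometry annihilated by $\Phi_m$. For $m\le2$ take $\pm1$. For $m=3,4,6$ take $\mathbb Z[\zeta_m]$ plus its dual. For $m=12$ use [Ta24, Theorem 3.19]. Form $N\oplus T_0$, and if $d=10$ add a negative definite $E_8$ with the identity.

Let $p$ divide the resultant, and let $p^e$ be the exact power dividing it. The part of $N_p$ on which $\Phi_m(f)$ is topologically nilpotent is an orthogonal summand. It spans the sum of the fields $K_{\mathfrak P}$ with $\mathfrak P$ dividing $p$ and $\Phi_m(\lambda)$. Choose one prime from each conjugate pair, let $E$ be the sum of the corresponding rings of integers, and replace this summand by $E\oplus E^*$. No two eigenvalues of $f$ on $E$ are reciprocal.

The group $\Phi_m(f)^{-1}E/E$ has order $p^{e/2}$ and at most $d/2$ generators. So it has an element of order at least $p^{e/d}$. Since $(T_0)_p$ is free over $\mathbb Z_p[X]/(\Phi_m)$, there is an equivariant map $\varphi:(T_0)_p\to E_{\mathbb Q}/E$ whose image contains that element.

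Apply Lemma 5.2 to $(E\oplus E^*)\oplus(T_0)_p$, for each such $p$. These local changes define an $f$-stable even unimodular lattice in the same rational space. It meets $(T_0)_{\mathbb Q}$ in a sublattice of $T_0$ of index at least $|\operatorname{Res}(S,\Phi_m)|^{1/d}$. ∎

## 6. Dynamical degrees of K3 surface automorphisms

### 6.1. The local-global principle

*Proof of Theorem 1.2.* Put $P=T^\perp$, a hyperbolic lattice of rank at most $20$. The characteristic polynomial $C$ of $f$ on $W$ is prime to $\Phi_m$, and $\operatorname{Res}(C,\Phi_m)$ is bounded. Now $\Phi_m(f)$ kills $P^\vee/P\cong T^\vee/T$, and $C(f)P^\vee\subset P^\vee\cap K$. So this resultant kills $P^\vee/(P+(P^\vee\cap K))$. Hence $\Delta\gg\det T$.

By Theorem 2.2, some twist $P_t$ has no crossing root. Let $t$ act trivially on $T\otimes\mathbb A_f$, and twist the whole K3 lattice. We get an $f$-stable lattice $\Lambda\cong\Lambda_{3,19}$ in which $T$ is primitive, with orthogonal complement $P_t$. By Lemma 2.1, some $sf$ preserves a chamber of $P_t$. The reflections making up $s$ extend to $\Lambda$ and are trivial on $T$.

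Since $T$ has signature $(2,*)$, there is an eigenvector $\omega\in T\otimes\mathbb C$ of $f$ with $(\omega,\omega)=0$ and $(\omega,\bar\omega)>0$. A very general such $\omega$ is orthogonal to no nonzero vector of $T$. By the surjectivity of the period map [Hu16], it is the period of a K3 surface with Néron–Severi lattice $P_t$. This surface is projective.

After changing the marking by reflections and a sign, the invariant chamber is the ample cone. By the Torelli theorem [Hu16], the Hodge isometry $sf$ comes from an automorphism, whose dynamical degree is $\lambda$. ∎

### 6.2. Upper bounds for the exceptional sets

Write $S(X)=X^nh(X+X^{-1})$. The trace polynomial $h$ has the root $\lambda+\lambda^{-1}$ and $n-1$ roots in $(-2,2)$. If $\lambda\le H$, its coefficients are $O(H)$. For $m=1,2,3,4,6,12$, the values of $|\operatorname{Res}(S,\Phi_m)|$ are respectively
$$|h(2)|,\quad|h(-2)|,\quad h(-1)^2,\quad h(0)^2,\quad h(1)^2,\quad\big(h(\sqrt3)h(-\sqrt3)\big)^2.\tag{6.1}$$

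*Proof of Theorem 1.4(1) and of the upper bound in (2).* Part 1 follows from Proposition 5.3 and Theorem 1.2. Hence an exception of degree $18$ has $h(\pm2)\ll H^\varepsilon$. Seven coefficients remain free, which gives the upper bound. ∎

*Proof of the upper bound and the last assertion in Theorem 1.3.* By §1.1, only $d=2,10,18$ can occur. For $d=2$ we have $|S(1)|=\lambda+\lambda^{-1}-2$, so Theorem 1.4(1) leaves finitely many exceptions.

Let $d=10$ or $18$, and suppose that $\lambda$ is not realizable. By [Ta24, Theorems 1.5 and 6.3], $S$ satisfies (Square), and $\Pi(S,\Phi_m)=\emptyset$ for the six values of $m$ above. By Proposition 5.4 and Theorem 1.2, all six numbers in (6.1) are $\ll\lambda^\varepsilon$.

If $d=10$, one of the five points $0,\pm1,\pm2$ is at distance at least $1/2$ from the four roots of $h$ in $(-2,2)$. At that point $|h|\gg\lambda$ for large $\lambda$. So $\lambda$ is bounded, and there are finitely many exceptions.

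If $d=18$, there are $O(H^\varepsilon)$ possibilities for $h(0),h(\pm1),h(\pm2)$. The same holds for $h(\sqrt3)$, which is a nonzero element of $\mathbb Z[\sqrt3]$ of norm $O(H^\varepsilon)$ with conjugates $O(H)$. These values impose seven independent linear conditions on nine coefficients. This leaves $O(H^{2+\varepsilon})$ polynomials. ∎

### 6.3. Lower bounds for the exceptional sets

**Proposition 6.1.** *Let $d=18$ and $h(2)=h(-2)=-1$.*

1. *If $h(0)=h(\pm1)=h(\sqrt3)=-1$, then $\lambda$ is not realizable.*
2. *If $h(0)$, $h(1)$, $h(-1)$ and $-h(\sqrt3)h(-\sqrt3)$ are primes congruent to $-1$ modulo $12$, then $\lambda$ is not projectively realizable.*

*Proof.* Suppose that an automorphism as in the statement exists. It induces a semisimple isometry $f$ with characteristic polynomial $SC$, where $\deg C=4$. Both $SC$ and $S$ satisfy (Square), so $C$ does too [Ta24, §3.1]. This excludes $\Phi_5,\Phi_8,\Phi_{10}$ and products of two distinct polynomials among $\Phi_3,\Phi_4,\Phi_6$. So at most one $\Phi_m$ with $m\ge3$ divides $C$, and then $m\in\{3,4,6,12\}$.

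Put $L=\ker S(f)$. The group $L^\vee/L$ is killed by the minimal polynomial of $f$ on $L^\perp$. The maps $f\pm1$ are invertible on it, since $|S(\pm1)|=1$. So it is trivial or a quotient of $L^\vee/\Phi_m(f)L^\vee$, a group of order $|\operatorname{Res}(S,\Phi_m)|$.

In case 1, $L$ is therefore unimodular. Its signature is $(1,17)$ or $(3,15)$, and so it must be $(1,17)$. It follows that $L$ lies in the Néron–Severi lattice.

In case 2, $L$ lies in the Néron–Severi lattice and has signature $(1,17)$ by projectivity. If $L$ is not unimodular, then $L^\vee/L$ is the field $\mathbb F_{p^2}$, for one of the four primes $p$, with $f$ acting by a primitive $m$-th root of unity. The discriminant form is then an anisotropic plane over $\mathbb F_p$. Milgram's formula would give $1-17\equiv4\bmod8$, which is false.

So in both cases $L\cong\Lambda_{1,17}$, and $f$ preserves the chamber of $L$ containing the projection of a Kähler class. But the reflection group of $\Lambda_{1,17}$ has finite index in its orthogonal group [Vi75]. The stabilizer of a chamber is therefore finite, which contradicts $\lambda>1$. ∎

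**Remark 6.2.** In case 1, Proposition 5.1(1) gives an isometry of projective type of $\Lambda_{1,17}\oplus\Lambda_{2,2}$ with $\det T=1$. So the hypothesis on $\det T$ in Theorem 1.2 cannot be omitted.

*Proof of the lower bounds in Theorems 1.3 and 1.4(2).* We adapt a construction of Salem trace polynomials from [GM02]. Put
$$h(z)=-1+(z^2-4)\big(z^3(z^2-1)(z^2-3)-g(z)\big),$$
where $g\in\mathbb Z[z]$ has degree $6$. Suppose that $g/H$ is close to a fixed real polynomial $g_0$ with leading coefficient $1/2$ and six simple roots in $(-2,2)$.

For large $H$, the polynomial $h$ has roots near those six. It has two more just inside $\pm2$, because $h(\pm2)=-1$ and $g_0(\pm2)>0$. The last root is close to $H/2$. By Kronecker's theorem, $h$ is the trace polynomial of a Salem number $\lambda\le H$ unless it vanishes at one of finitely many numbers $2\cos(2\pi j/l)$. In each family below, this exception confines $g$ to finitely many proper affine subspaces.

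For Theorem 1.3, take
$$g=z(z^2-1)(z^2-3)(az-b),$$
with $(a,b)/H$ close to $(1/2,1/4)$. This gives $\gg H^2$ polynomials, of which $O(H)$ are reducible. Proposition 6.1(1) applies to the others.

For Theorem 1.4(2), choose $g_0$ with one root in $(1,\sqrt3)$ and five in $(\sqrt3,2)$. Then
$$h(0)=4g(0)-1,\qquad h(\pm1)=3g(\pm1)-1,\qquad h(\sqrt3)=g(\sqrt3)-1.$$
The first three values are positive, and the last has negative norm.

The values $g(0),g(\pm1),g(\pm\sqrt3)$ and the two top coefficients are linear coordinates on the space of $g$. For a fixed integer $m_0$, all coordinates in $m_0(\mathbb Z^3\times\mathbb Z[\sqrt3]\times\mathbb Z^2)$ come from integral polynomials. Let $g/H$ range over a small coordinate box around $g_0$.

By the prime number theorem in progressions, there are $\gg(H/\log H)^3$ choices for $h(0),h(\pm1)$ as primes congruent to $-1$ modulo $12m_0$. By Hecke's theorem on primes in sectors [He20], there are $\gg H^2/\log H$ choices for $h(\sqrt3)$ as a prime element of degree one in the same congruence class. There are $\gg H^2$ choices for the top coefficients.

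This gives $\gg H^7/(\log H)^4$ polynomials, of which $O(H^6)$ are reducible. Proposition 6.1(2) applies to the others. ∎

### 6.4. Degree 20

*Proof of Theorem 1.4(3).* We may assume $c'(\varepsilon)>1$. Proposition 5.1(3) gives an isometry of $\Lambda_{3,19}$ with characteristic polynomial $S\cdot(X-\sigma)^2$ and positive definite $\sigma$-eigenspace $T$. Modulo squares, $\det T=\det T^\perp$ equals $|S(1)S(-1)|$ [GM02]. So $\det T$ is at least the squarefree part of $|S(\sigma)|$, and Theorem 1.2 applies. ∎

*Proof of Theorem 1.4(4).* Suppose that $\lambda$ is projectively realizable. The transcendental lattice has rank $2$, so the cyclotomic factor is $(X\pm1)^2$, $\Phi_3$, $\Phi_4$ or $\Phi_6$. In the last three cases, (Square) fixes the square classes of both $S(1)$ and $S(-1)$. This leaves $O(H^9)$ polynomials. In the first two cases, $|S(1)|$ or $|S(-1)|$ is a square.

Conversely, suppose that one of $|S(\pm1)|$ is a square. By part 3, $\lambda$ is projectively realizable unless the other has squarefree part $O(H^\varepsilon)$. There are $O(H^{9+\varepsilon})$ such polynomials, including those where both values are squares. It remains to count the Salem numbers with $h(-2)=s^2$, and those with $h(2)=-s^2$.

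Write $h=(z-\lambda-\lambda^{-1})g(z)$, where $g$ is monic with roots $t_1<\dots<t_9$ in $(-2,2)$. Then $h/H=-ug+O(1/H)$, with $u=\lambda/H\in(0,1]$. For the first count, use $s>0$ and the coefficients of $z,\dots,z^9$ as integer coordinates. Scale $s$ by $H^{1/2}$ and the others by $H$. The region to be counted converges to a bounded region with boundary of measure zero and volume
$$\int_0^1u^9\,du\int\frac{dg}{2\sqrt{u|g(-2)|}}=\frac{\mathcal I}{19},$$
since $dg=\prod_{i<j}(t_j-t_i)\,dt$. Reducible polynomials contribute $O(H^9)$. So the first count is asymptotic to $\mathcal IH^{19/2}/19$. The substitution $t_i\mapsto-t_i$ gives the same asymptotic for the second. ∎
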